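# Short proofs of the twisted ergodic theorems of Eisner and Krause

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisner and Krause proved uniform Wiener–Wintner theorems for Hardy field weights and for averages along the squares. We give a short proof of each. The first needs a derivative bound that the original proof uses but the statement omits, and we show that it is false without this bound. Our proof of the second uses no exponential sum estimate and removes its dimension hypothesis. We also prove their theorem on a single frequency without oscillation or variational inequalities.

## 1. Results

Throughout, $T$ preserves a probability measure $\mu$ on $X$. We write $e(t)=e^{2\pi it}$, $\mathbb T=\mathbb R/\mathbb Z$ and $\mathbb E_n=\frac1N\sum_{n=1}^N$. The distance from $t$ to $\mathbb Z$ is $\|t\|$.

Eisner and Krause [EK] name two main results, their Theorems 1.6 and 1.8. They also reprove a result of Bourgain as their Theorem 1.9. These correspond to Theorems A, B and C below. The three proofs are independent and use no result of [EK].

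### Hardy field weights

Let $0<\delta<1/2$, $M\ge1$ and $m\ge0$. The class $\mathcal M_{\delta,M,m}$ of [EK] consists of the Hardy field functions $p$ for which there are $k\le m$, $\alpha\in[\delta,1-\delta]$ and $\varepsilon<\min\{(\alpha-\delta)/3,\,1-\alpha-\delta\}$ with
$$M^{-1}s^{k+\alpha-\varepsilon-j}\le p^{(j)}(s)\le Ms^{k+\alpha+\varepsilon-j}\qquad(s\ge1,\ 0\le j\le k+1).$$
Their Theorem 1.6 asserts that $\mathbb E_n\,e(p(n))f(T^nx)\to0$ uniformly over this class.

**As printed, this is false even for $f=1$.** Section 5 gives a counterexample. The original proof uses the upper bound for one more derivative, in the estimate of the term $II$ in [EK, Lemma 2.8]. The missing hypothesis is
$$|p^{(k+2)}(s)|\le Ms^{\alpha+\varepsilon-2}\qquad(s\ge 1).\tag{1}$$
We prove the theorem with (1) restored, and in fact under weaker hypotheses.

Call a family $\mathcal P$ of real functions on $[1,\infty)$ *admissible* if there are $k\ge0$ and $s_0\ge1$ with the following properties. For each $p\in\mathcal P$, the derivative $\lambda=p^{(k+1)}$ is continuous and nonzero on $[s_0,\infty)$. Moreover, uniformly in $p$ as $s\to\infty$,
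$$\lambda(s)\to0,\qquad \frac1{|\lambda(s)|}+\operatorname{Var}_{[s_0,s]}\frac1\lambda=o(s),\tag{2}$$
where Var denotes total variation.

**Theorem A.** *Let $T$ be ergodic, not necessarily invertible, and let $f\in L^1$. For almost every $x$, every admissible family $\mathcal P$ satisfies*
$$\sup_{p\in\mathcal P}\big|\mathbb E_n\,e(p(n))f(T^nx)\big|\to0.$$
*If the system is uniquely ergodic and $f$ is continuous, the convergence is also uniform in $x\in X$.*

For $p\in\mathcal M_{\delta,M,m}$ we have $0<\lambda\le Ms^{-\delta}$ and $1/\lambda\le Ms^{1-\delta}$. With (1) we also have
$$|(1/\lambda)'|\le M^3s^{3\varepsilon-\alpha}\le M^3s^{-\delta}.$$
So the corrected class is a union of $m+1$ admissible families, and Theorem A gives both assertions of [EK, Theorem 1.6] for it.

Monotonicity of $\lambda$ would serve in place of (1). Since Hardy field functions are eventually monotone, each single member of the printed class is admissible. Thus convergence holds for the whole printed class outside one null set, and only the uniformity needs the correction.

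*Comparison.* The proof in [EK] uses Euler summation, the von Neumann decomposition, two Banach principles, and an induction over the classes based on Taylor expansion and van der Corput's inequality. For a single $p$, Frantzikinakis [F, Corollary 1.3] gave another proof, using Boshernitzan's equidistribution theorem, Furstenberg systems and disjointness.

We keep van der Corput's differencing, but do all of it before using any ergodic theory. This leads to one inequality, (5), whose right side does not involve $p$. Both kinds of uniformity follow from it, with no decomposition of $f$ and no auxiliary classes of phases. For $f=1$ this is the classical argument of Fejér and van der Corput [KN, Chapter 1].

### The squares

Let $B_c=\{\theta\in\mathbb T:\|q\theta\|\ge c/q\text{ for all integers }q\ge1\}$ be the set of all $c$-badly approximable numbers.

**Theorem B.** *Let $T$ be invertible, $0<c<1$, and $f\in L^p$ with $p>1$. For almost every $x$,*
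$$\sup_{\theta\in B_c}\big|\mathbb E_n\,e(n\theta)f(T^{n^2}x)\big|\to0.$$

Theorem 1.8 of [EK] is this statement for $f\in L^2$ and subsets of $B_c$ of upper Minkowski dimension less than $1/16$. I know of no earlier improvement. The recent Wiener–Wintner theorem along the primes [FFK+] does not treat the squares. Taking $c=1/2,1/3,\dots$ in Theorem B gives one null set for all badly approximable numbers.

*Comparison.* The proof in [EK] rests on a bound $N^{-1/32+\varepsilon}$ for quadratic Weyl sums, obtained from Weyl's inequality, a major arc analysis and summation by parts. That bound is then summed over a net of frequencies.

Our new step is to integrate in $\theta$ before estimating anything. The quadratic phase then becomes linear, because $(n+l)^2-(n-l)^2=4nl$. What remains is the elementary fact that a progression $\alpha,2\alpha,\dots,N\alpha$ spends little time near $B_c$.

### A single frequency

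**Theorem C.** *Let $T$ be invertible, $P\in\mathbb Z[n]$, $\theta\in\mathbb T$, and $f\in L^p$ with $p>1$. Then $\mathbb E_n\,e(n\theta)f(T^{P(n)}x)$ converges almost everywhere.*

*Comparison.* This follows from Bourgain's theorem for commuting transformations [B1], which contains the whole difficulty and which we do not assume. That theorem is proved by oscillation inequalities in [B1] and by variational inequalities in [MT]. The proof in [EK] uses a multi-frequency variational inequality. A recent short proof of Bourgain's polynomial ergodic theorem [KMSZ] uses the Ionescu–Wainger multiplier theorem.

We keep Bourgain's circle method, but obtain the convergence of each piece from the classical ergodic theorem. This removes all the tools just listed, as well as transference.

### Two standard reductions

For $p>1$, Bourgain's maximal inequality [B2] states that
$$\big\|\sup_N\mathbb E_n|f|(T^{P(n)}x)\big\|_p\ll_{p,P}\|f\|_p.$$
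This maximal function dominates all the twisted averages. By truncation, it therefore suffices to prove Theorems B and C for $|f|\le1$. The same reduction is made in [EK], and it is our only use of the inequality. Section 4 reproves the case $p=2$ along the way.

We also use the following trivial bound, as in [RW]. If $|u|\le1$ and $N\le N'$, then
$$\Big|\frac1{N'}\sum_{n\le N'}u(n)-\frac1N\sum_{n\le N}u(n)\Big|\le2\Big(1-\frac N{N'}\Big).\tag{3}$$

## 2. Proof of Theorem A

First let $|f|\le1$. Each $o(1)$ below is taken as $N\to\infty$ and is uniform in $p$ and $x$.

For any sequence with $|u|\le1$,
$$\mathbb E_nu(n)=\mathbb E_n\frac1H\sum_{h=1}^Hu(n+h)+O(H/N).\tag{4}$$
Put $\partial_hu(n)=u(n+h)\overline{u(n)}$. Applying Cauchy–Schwarz to (4) and expanding the square gives
$$|\mathbb E_nu|^2\le\frac1H+\max_{1\le h\le H}|\mathbb E_n\partial_hu|+O(H/N).$$
So the averages of a family of such sequences tend to zero uniformly if, for each fixed $h\ge1$, those of the sequences $\partial_hu$ do.

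Apply this $k$ times to $u(n)=e(p(n))f(T^nx)$. It suffices to treat, for fixed $h_1,\dots,h_k\ge1$, the sequences
$$\partial_{h_1}\cdots\partial_{h_k}u(n)=e\Big(\int_0^{h_1}\!\!\cdots\!\int_0^{h_k}p^{(k)}(n+t_1+\dots+t_k)\,dt\Big)\,g(T^nx)\qquad(n\ge s_0).$$
Here $g$ is a product of translates of $f$ and $\bar f$. Since $\lambda\to0$, we may replace the exponential by $v(n)$, where
$$v(s)=e\big(\ell p^{(k)}(s)\big),\qquad \ell=h_1\cdots h_k.$$
For $k=0$ we have $\ell=1$ and $g=f$.

Now $v'=2\pi i\ell\lambda v$ tends to zero uniformly in $p$. Integrating by parts and using (2),
$$\mathbb E_nv(n)=\frac1N\int_{s_0}^Nv\,ds+o(1)=\frac1{2\pi i\ell N}\Big(\Big[\frac v\lambda\Big]_{s_0}^N-\int_{s_0}^Nv\,d\frac1\lambda\Big)+o(1)=o(1).$$
We may therefore subtract $\int g\,d\mu$ from $g$. Apply (4) once more, using $v(n+h)-v(n)\to0$. For every fixed $H$ this gives
$$\big|\mathbb E_nv(n)g(T^nx)\big|\le\mathbb E_nG_H(T^nx)+o(1),\qquad G_H=\Big|\frac1H\sum_{h=1}^Hg\circ T^h-\int g\,d\mu\Big|.\tag{5}$$

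By Birkhoff's theorem, the right side tends to $\int G_H\,d\mu$ for almost every $x$. In the uniquely ergodic case $G_H$ is continuous, so this holds uniformly in $x$. By Birkhoff's theorem and bounded convergence, $\int G_H\,d\mu\to0$ as $H\to\infty$. This proves both assertions for bounded $f$.

For $f\in L^1$, let $f_j=f\,1_{|f|\le j}$. Replacing $f$ by $f_j$ changes the supremum by at most $\mathbb E_n|f-f_j|(T^nx)$, which tends almost everywhere to $\|f-f_j\|_1$. Now let $j\to\infty$.

Over all $k$, we have applied Birkhoff's theorem to countably many functions, none depending on $\mathcal P$. So one null set serves all admissible families. ∎

## 3. Proof of Theorem B

Assume $B_c\ne\emptyset$. Put $b=c/2$ and $K=B_b$, so that $\theta\in B_c$ implies $2\theta\in K$. Implied constants depend only on $c$.

Let $K(r)$ be the $r$-neighbourhood of $K$. For some $\kappa\in(0,1)$, its Lebesgue measure satisfies
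$$|K(r)|\ll r^\kappa.\tag{6}$$
This classical fact goes back to Jarník [J] and is proved in Step 4. For the theorem of [EK] about a subset $E\subset B_c$, that step can be skipped: take $K=2E\cup(-2E)$, and (6) follows from the dimension hypothesis.

Let $|f|\le1$, let $N$ be large, and set
$$S(\theta,x)=\mathbb E_n\,e(n\theta)f(T^{n^2}x),\qquad \epsilon=N^{-1/4},\qquad\psi(t)=\max\{0,\,1-\operatorname{dist}(t,K)/\epsilon\}.$$
The function $\psi$ is even and $\epsilon^{-1}$-Lipschitz. In particular, its Fourier series converges absolutely.

**Step 1: replace the supremum by an integral.** This device is familiar from Gallagher's proof of the large sieve [G]. Let $\theta_0\in B_c$ and $y=|S(\theta_0,x)|\le1$. Since $|\partial_\theta S|\le2\pi N$, we have $|S|\ge y/2$ on the arc $|\theta-\theta_0|\le y/(4\pi N)$. On the same arc, $\psi(2\theta)\ge1/2$. Hence
$$\sup_{\theta\in B_c}|S(\theta,x)|^3\le16\pi N\int_0^1\psi(2\theta)|S(\theta,x)|^2\,d\theta.\tag{7}$$

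**Step 2: expand the square.** Let $\sigma$ be the spectral measure of $f$. It has mass at most $1$, and $\langle f\circ T^a,f\circ T^{a'}\rangle=\int e((a-a')\alpha)\,d\sigma(\alpha)$.

The integral $\int_0^1\psi(2\theta)e(h\theta)\,d\theta$ is zero for odd $h$ and equals $\hat\psi(l)$ for $h=2l$. So in the expansion of $|S|^2$, only pairs of indices $n+l,\ n-l$ contribute. Their squares differ by $4nl$. Therefore
$$\begin{aligned}
N\iint\psi(2\theta)|S|^2\,d\theta\,d\mu
&=\int\sum_{l\in\mathbb Z}\hat\psi(l)\,\frac1N\sum_{|l|<n\le N-|l|}e(4nl\alpha)\,d\sigma(\alpha)\\
&=\int\mathbb E_n\psi(4n\alpha)\,d\sigma(\alpha)+O(\epsilon).
\end{aligned}\tag{8}$$
In the second line we extended the inner sum to $1\le n\le N$ and summed the Fourier series. By Cauchy–Schwarz and Parseval, the error is at most
$$\sum_l|\hat\psi(l)|\min\Big(1,\frac{2|l|}N\Big)\ll\|\psi'\|_2\Big(\sum_{l\ne0}\min(l^{-2},N^{-2})\Big)^{1/2}\ll\epsilon^{-1}N^{-1/2}=\epsilon.$$

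**Step 3: progressions spend little time near $K$.** We claim that
$$\mathbb E_n\psi(n\alpha)\ll\epsilon^{\kappa^2/3}\qquad\text{for every }\alpha.\tag{9}$$
By Dirichlet's theorem, $\alpha=a/q+\beta$ with $(a,q)=1$, $q\le N^{1/2}$ and $q|\beta|\le N^{-1/2}$. On a block of $q$ consecutive integers, $na/q$ runs through all the points $j/q$ modulo $1$, while $n\beta$ moves by at most $N^{-1/2}$. The Lipschitz bound therefore gives
$$\mathbb E_n\psi(n\alpha)=I+O(\epsilon),\qquad I=\frac1N\int_0^N\frac1q\sum_{j=1}^q\psi\Big(\frac jq+t\beta\Big)\,dt.$$
The error includes $O(q/N)$ from the last incomplete block.

*Suppose $q>\epsilon^{-\kappa/3}$.* Fix $t$. The arcs of length $1/q$ centred at the points $j/q+t\beta$ do not overlap. Those whose centres have $\psi\ne0$ lie in $K(\epsilon+1/q)$. Thus
$$I\le|K(\epsilon+1/q)|\ll\epsilon^{\kappa^2/3}.$$

*Suppose $q\le\epsilon^{-\kappa/3}$.* Every $j/q$ is at distance at least $b/q^2$ from $K$. Also $q^2\epsilon\le\epsilon^{1/3}\le b/2$ for large $N$. So $\psi$ vanishes within $b/(2q^2)$ of every $j/q$, and $I=0$ unless $L:=N|\beta|\ge b/(2q^2)$. In that case, $I$ is an average of means of $\psi$ over intervals of length $L$. Thus
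$$I\le(1+1/L)\int_0^1\psi\ll q^2\epsilon^\kappa\le\epsilon^{\kappa/3}.$$

This proves (9). Combining (7), (8) and (9),
$$\int\sup_{\theta\in B_c}|S(\theta,x)|^3\,d\mu(x)\ll N^{-\kappa^2/12}.$$
The right side is summable along $N=j^A$ for an integer $A>12/\kappa^2$. So the supremum tends to zero almost everywhere along this sequence. By (3), it tends to zero along all $N$.

**Step 4: proof of (6).** We show that every interval $J\subset[0,1]$ of length $r$ contains an open interval of length $b^2r/3$ missing $K$. This is clear if the middle third of $J$ misses $K$.

Otherwise, take $\theta\in K$ in the middle third and put $Q=(6/(br))^{1/2}$. Dirichlet's theorem gives $q\le Q$ and $a$ with $|q\theta-a|\le1/Q$. Since $\theta\in K$, this forces $q\ge bQ$. Hence $|\theta-a/q|\le1/(bQ^2)=r/6$. The open interval about $a/q$ of radius $b/Q^2=b^2r/6$ then lies in $J$ and misses $K$.

Fix an integer $D>6/b^2$. Whenever such an interval $J$ is cut into $D$ equal pieces, one piece misses $K$. So $K$ is covered by $(D-1)^j$ intervals of length $D^{-j}$, for every $j$. This gives (6) with $D^{-\kappa}=1-1/D$. ∎

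## 4. Proof of Theorem C

We may assume $P(n)=c_1n+\dots+c_dn^d$ with $d\ge 1$. On $X\times\mathbb T$ define the commuting transformations
$$U_1(x,y)=(T^{c_1}x,\,y+\theta),\qquad U_i(x,y)=(T^{c_i}x,\,y)\quad(i\ge2).$$
For $F(x,y)=f(x)e(y)$, the function $A_NF=\mathbb E_nU_1^nU_2^{n^2}\cdots U_d^{n^d}F$ is $e(y)$ times our average. By (3), it suffices to prove that $A_NF$ converges almost everywhere along $\Lambda=\{\lfloor\rho^j\rfloor:j\ge0\}$ for each rational $\rho>1$. Implied constants may depend on $d$ and $\rho$.

The spectral theorem assigns to each bounded Borel function $m$ on $\mathbb T^d$ an operator $m(U)$, with $\|m(U)g\|_2^2=\int|m|^2d\sigma_g$. In particular $A_N=m_N(U)$, where
$$m_N(\xi)=\mathbb E_n\,e(\xi_1n+\dots+\xi_dn^d).$$
We compare these operators with projections, as in [RW]. The splitting of scales in the lemma below follows [B1, MT].

**Classical inputs.** Represent $\beta\in\mathbb T^d$ in $[-\frac12,\frac12)^d$ and put $|\beta|_*=\max_i|\beta_i|^{1/i}$. This defines an invariant metric. For a rational point $r\in\mathbb T^d$ of order $q$, put $G(r)=m_q(r)$. Also put
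$$V_N(\beta)=\frac1N\int_0^Ne(\beta_1t+\dots+\beta_dt^d)\,dt,\qquad\omega(t)=\min(t,t^{-1/d}).$$
Note that $\sum_{N\in\Lambda}\omega(Nt)\ll1$ uniformly in $t\ge0$.

Fix $\delta=1/(10d)$. Call $r$ *close* to $\xi$ if $q\le N^\delta$ and $|\xi-r|_*\le N^{\delta-1}$. For some $\nu>0$ we have the following estimates, which are collected in [MT, §§2–3].

- *Weyl:* $|m_N(\xi)|\ll N^{-\nu}$ if no rational point is close to $\xi$.
- *Hua:* $|G(r)|\ll q^{-\nu}$.
- *Van der Corput:* $\big|V_N(\beta)-1_{N|\beta|_*\le1}\big|\ll\omega(N|\beta|_*)$.

We also use two textbook theorems.

- *Rademacher–Menshov:* if $g_1,\dots,g_J$ are orthogonal, then
$$\big\|\max_{j\le J}|g_1+\dots+g_j|\big\|_2\ll\log(2J)\,\|g_1+\dots+g_J\|_2.$$
- *The iterated Birkhoff theorem of Dunford and Zygmund* [K, §6.1]: for measure-preserving $W_1,\dots,W_d$ and $g\in L^2$, the averages $\prod_i\big(L_i^{-1}\sum_{n\le L_i}W_i^n\big)g$ converge almost everywhere as $\min_iL_i\to\infty$. Their maximal function has $L^2$ norm $O(\|g\|_2)$.

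**Reduction to projections.** For $s\ge0$, let $r_s=r_s(\xi)$ be the point nearest to $\xi$ among the rational points with order in $[2^s,2^{s+1})$. Break ties by a fixed ordering, and put $\tau_s=|\xi-r_s|_*$. We claim that, for some $\nu'>0$,
$$m_N(\xi)=\sum_{s\ge0}G(r_s)V_N(\xi-r_s)+O(N^{-\nu'}).\tag{10}$$

We may assume $N$ is large. If $r_s$ is not close to $\xi$, then $2^{s+1}>N^\delta$ or $N\tau_s>N^\delta$. These terms sum to $O(N^{-\nu\delta}+N^{-\delta/d})$. If there is no close point, (10) follows from Weyl's estimate.

Suppose instead that $r$ is close to $\xi$. Distinct points of orders $q,q'$ are at least $1/(qq')$ apart. So $r$ is the only close point, and it is one of the $r_s$. With $\beta=\xi-r$, the phase $\sum_i\beta_it^i$ has derivative $O(N^{d\delta-1})$ on $[0,N]$. Freezing it on blocks of length $q$ gives $m_N(\xi)=G(r)V_N(\beta)+O(N^{-1/2})$. This proves (10).

Let $\Pi_{s,N}$ be the orthogonal projection with multiplier $1_{N\tau_s\le1}$. Let $F_s$ be the image of $F$ under the multiplier $G(r_s)$, so that $\|F_s\|_2\ll2^{-\nu s}\|F\|_2$. Replacing $V_N(\xi-r_s)$ by $1_{N\tau_s\le1}$ in (10) costs $O(\sum_s2^{-\nu s}\omega(N\tau_s))$. The sum of these errors over $N\in\Lambda$ is bounded uniformly in $\xi$. Hence
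$$\sum_{N\in\Lambda}\Big\|A_NF-\sum_s\Pi_{s,N}F_s\Big\|_2^2\ll\|F\|_2^2.\tag{11}$$

**Lemma.** *For $g\in L^2$, the sequence $(\Pi_{s,N}g)_{N\in\Lambda}$ converges almost everywhere, and*
$$\big\|\sup_{N\in\Lambda}|\Pi_{s,N}g|\big\|_2\ll(s+1)\|g\|_2.$$

*Proof.* Put $Q=(2^{s+1})!$. There are $O(4^s)$ elements $N<2Q$ in $\Lambda$. The projections are nested, so their successive differences are orthogonal. Rademacher–Menshov gives the required bound for these $N$.

For $N\ge2Q$ we may replace $g$ by $\Pi_{s,2Q}\,g$. Then $\sigma_g$ is carried by points $\xi=r_s+\beta$ with $Qr_s=0$ and $|Q\beta_i|\le1/2$. Put
$$D_N=\prod_{i=1}^d\frac1{L_i}\sum_{n\le L_i}U_i^{Qn},\qquad L_i=\lfloor N^i/Q\rfloor.$$
At such $\xi$, the $i$-th factor has multiplier $L_i^{-1}\sum_{n\le L_i}e(nQ\beta_i)$. This geometric sum has modulus at most $1$, and it is both $1+O(N^i|\beta_i|)$ and $O\big((N^i|\beta_i|)^{-1}\big)$. So the product is $1_{N\tau_s\le1}+O(\omega(N\tau_s))$, and
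$$\sum_{N\in\Lambda,\ N\ge2Q}\|\Pi_{s,N}g-D_Ng\|_2^2\ll\|g\|_2^2.$$
Both conclusions now follow from the iterated Birkhoff theorem for $W_i=U_i^Q$. ∎

Since $\sum_s(s+1)2^{-\nu s}<\infty$, the lemma shows that $\sum_s\sup_{N\in\Lambda}|\Pi_{s,N}F_s|$ has $L^2$ norm $O(\|F\|_2)$. By dominated convergence for series, $\sum_s\Pi_{s,N}F_s$ converges almost everywhere along $\Lambda$. By (11), so does $A_NF$. This proves Theorem C. ∎

The same bounds, with $\theta=0$, $\rho=2$ and $0\le f\in L^2$, give Bourgain's maximal inequality on $L^2$.

## 5. The printed Hardy field statement is false

For integers $L\ge1$, put
$$p_L(s)=\sqrt s+\frac1{4\pi}\sin\Big(2L\arctan\frac{\pi\sqrt s}L\Big)=\sqrt s+\frac1{4\pi}\operatorname{Im}\Big[\Big(\frac{L+i\pi\sqrt s}{L-i\pi\sqrt s}\Big)^{L}\Big].$$
These functions are analytic on $[1,\infty)$ and lie in the single Hardy field $\mathbb R(\sqrt s)$. For $s\ge1$ they satisfy
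$$\tfrac12s^{1/2}\le p_L(s)\le2s^{1/2},\qquad\tfrac14s^{-1/2}\le p_L'(s)\le\tfrac34s^{-1/2}.$$
So they belong to the printed class $\mathcal M_{\delta,M,m}$ for all $\delta$, all $m$ and all $M\ge4$. Take $k=0$, $\alpha=1/2$ and any small $\varepsilon\ge0$.

As $L\to\infty$, we have $p_L(n)\to\sqrt n+\frac1{4\pi}\sin(2\pi\sqrt n)$ for each $n$. Since $\sqrt n$ is equidistributed modulo $1$,
$$\liminf_{N\to\infty}\ \sup_L\big|\mathbb E_n\,e(p_L(n))\big|\ge\Big|\int_0^1e(t)\,e^{\frac i2\sin2\pi t}\,dt\Big|\ge\frac14-\frac1{16}>0.$$
The bound on the integral uses $|e^{iy}-1-iy|\le y^2/2$. Thus uniform convergence fails for $f=1$, and some hypothesis such as (1) is necessary.
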